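\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\nobreak\medskip}
\newcommand{\num}[2]{\par\medskip\noindent #1.\ {\sl #2}\ }
\newcommand{\pf}[1]{\par\smallskip{\sl #1}\ }
\newcommand{\rf}[1]{\par\smallskip\noindent[#1]\ }

\begin{document}

\centerline{\bf Euler and Moulton configurations for every exponent}
\bigskip
\centerline{12/2026}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sl Abstract.} Consider particles on a line which interact through a force proportional to $r^b$. Albouy and Fu proved that three particles with real masses have at most three central configurations if $b<0$, at most five if $0<b<1$, and exactly three if $b<1$ and the masses are positive. We find the optimal bound for the remaining exponents: apart from explicit degenerate masses, it is five if $1<b<2$, one if $b=3$, and three for any other $b\geq 2$. For positive masses we treat any number $n$ of particles. Each ordering carries exactly one central configuration if $b<1$, which answers a question of Albouy and Fu, and at most one if $1<b\leq 2$. The total number is at most $n!/2$ for every real $b\neq 1$, with the sole exception of three equal masses and $b=3$.

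\sect{1. Introduction}

A system of particles released at rest usually changes its shape as it moves. The central configurations are those whose shape is preserved. The first ones to be discovered were collinear, and these are still the only ones we can count for an arbitrary number of bodies with arbitrary positive masses. Euler [Eul] found one for each ordering of three Newtonian particles. Moulton [Mou] reached the same conclusion for $n$ particles, which makes $n!/2$ configurations in all.

One may ask how much of this count is due to Newton's law, and how much to the positivity of the masses. Albouy and Fu [AlF] studied three particles with real masses and a force proportional to $r^b$. Gravitation is the case $b=-2$, and point vortices are the case $b=-1$. They obtained the optimal bound on the number of collinear central configurations for each $b<1$. For $b>1$ they proved that an ordering carries at most three configurations, which gives nine for the total, and they discussed completely the case of two equal masses. They also found that Euler's count persists for all $b<1$, while Moulton's was known for $b<0$. They asked if Moulton's theorem extends to $0\leq b<1$.

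We complete their three-body theorem for all exponents, and we answer their $n$-body question in the affirmative. Two different ideas are involved.

{\sl A curve and a line.} The center of mass of a collinear central configuration of three bodies is determined by the positions alone. This fact is known from the inverse problem (see [AlM]). It allows us to see the central configurations as the intersections of a fixed graph with a line which depends on the masses. We locate all the inflection points of this graph. For this we do not compute its curvature. We show that Laguerre's rule of signs, applied to a four-term expression found in [AlF], prescribes the direction in which the curvature changes sign.

{\sl Uniqueness without convexity.} The usual proof of Moulton's theorem shows that every critical point of some function is a non-degenerate minimum (see [Sma], [Moe]). It relies on a convexity which is lost when $b>0$. We keep this plan, but we use the equations of equilibrium to estimate the diagonal of the Hessian. What remains is a quadratic form which does not contain the masses and which depends linearly on the law of force. It is then enough to prove its positivity for an exponential law.

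\sect{2. Euler and Moulton configurations}

\num{2.1}{The equations.} The particles have distinct abscissas $x_1,\dots,x_n$ and real masses $m_1,\dots,m_n$, of sum $M$. For $b\in\R$ we put
$$\gamma_i=\sum_{k\neq i}m_k\,\rho(x_i-x_k),\qquad \rho(x)=x|x|^{b-1}.$$
The configuration is {\sl central} if, for some $\lambda\in\R$,
$$\gamma_j-\gamma_i=\lambda(x_j-x_i)\quad\hbox{for all } i,j.\eqno(2.1)$$
The particles are labelled. We count the configurations up to the maps $x\mapsto\alpha x+\beta$, $\alpha\neq 0$. An ordering is accordingly identified with the reversed ordering, and there are $n!/2$ orderings. If $b=1$ every configuration is central. If $n=3$ we call $\E$ the number of central configurations, or {\sl Euler configurations}.

The following statement collects the results of [AlF] that we extend. They are numbered 3.5, 3.6 and 3.8 to 3.13 in the arXiv version.

\num{2.2}{Theorem (Albouy and Fu).} Let $(m_1,m_2,m_3)\in\R^3\setminus\{0\}$ and $b\neq 1$. The number $\E$ is infinite exactly when, up to a permutation and a common factor, the masses are
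$$(1,-1,1)\hbox{ with }b=0,\quad (1,0,1)\hbox{ with }b=2,\quad (1,1,1)\hbox{ with }b=3.\eqno(2.2)$$
In the other cases each ordering carries at most three Euler configurations. Moreover $\E\leq 3$ if $b\leq 0$, $\E\leq 5$ if $0<b<1$, and these two bounds are attained. If $b<1$ and the masses are positive, each ordering carries exactly one Euler configuration.

\num{2.3}{Positive masses. Equilibria.} Let $f$ be a smooth function on $]0,+\infty[$. We always extend it as an odd function. An {\sl equilibrium of the law $f$} is a solution of
$$\sum_{k\neq i}m_kf(x_i-x_k)=0,\qquad 1\leq i\leq n.\eqno(2.3)$$
Suppose the masses are positive. Up to translation, the equilibria with $x_1<\dots<x_n$ are the critical points of
$$W(x)=-\sum_{i<j}m_im_j\int_1^{x_j-x_i}f(r)\,dr$$
on the convex set $\Omega=\{x_1<\dots<x_n,\ \sum m_ix_i=0\}$.

As $\sum m_i\gamma_i=0$, System $(2.1)$ reads $\gamma_i=(\lambda/M)\sum_km_k(x_i-x_k)$. We have $\lambda>0$, because $\gamma_1<0<\gamma_n$ on $\Omega$. A dilation of ratio $r>0$ multiplies $\lambda$ by $r^{b-1}$, so if $b\neq 1$ exactly one of them gives $\lambda=M$. Hence {\sl the central configurations with the given ordering correspond bijectively to the equilibria in $\Omega$ of the law}
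$$f_b(x)=\frac{x^b-x}{1-b},\qquad x>0.\eqno(2.4)$$
If $b\leq 0$ this law is decreasing and $W$ is strictly convex. If $b>0$ it is increasing near $0$, and the Hessian of $W$ is negative definite at all the small configurations.

\sect{3. The results}

We begin with three real masses. The first two columns of the table below are those of Theorem 2.2. The other four are new.

\num{3.1}{Theorem.} Let $b\neq 1$. When $(m_1,m_2,m_3)$ ranges over $\R^3\setminus\{0\}$, the cases $(2.2)$ being excluded, the maximum of $\E$ is as follows.
$$\begin{array}{c|cccccc}
&b\leq 0&0<b<1&1<b<2&2\leq b<3&b=3&b>3\\ \hline
\max\E&3&5&5&3&1&3
\end{array}$$

We pass to an arbitrary number of positive masses.

\num{3.2}{Theorem.} Let $n\geq 2$ and $m_1,\dots,m_n>0$.

(i) If $b<1$, each ordering carries exactly one central configuration.

(ii) If $1<b\leq 2$, each ordering carries at most one central configuration.

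(iii) If $b\geq 2$ and $n\geq 4$, there is no collinear central configuration.

\medskip
Statement (i) is Moulton's theorem when $b<0$, in the form recalled in [AlF], \S 7.1, and we take this case as known. The range $0\leq b<1$ is the question asked there. Statement (iii) is elementary.

\num{3.3}{Corollary.} For any real $b\neq 1$ and any $n\geq 2$ positive masses, there are at most $n!/2$ collinear central configurations, except if $n=3$, $b=3$ and $m_1=m_2=m_3$.

\medskip
The next statement shows that $b<1$ is the exact range of validity of Moulton's theorem, for each $n\geq 3$.

\num{3.4}{Proposition.} Let $b>1$, $n\geq 3$ and $m_1=1$. If $m_2,\dots,m_n$ are positive and small enough, no central configuration satisfies $x_1<\dots<x_n$.

\medskip
Homogeneity plays no role in our proof of uniqueness. Recall that a smooth function $\psi$ on $]0,+\infty[$ is {\sl completely monotone} if $(-1)^k\psi^{(k)}\geq 0$ for all $k\geq 0$.

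\num{3.5}{Definition.} A law $f$ is {\sl admissible} if $-f''$ is completely monotone, if $f$ has a finite limit $f(0^+)\geq 0$, and if $f$ is not of the form $x\mapsto\alpha x$.

\num{3.6}{Theorem.} Let $f$ be admissible and $m_1,\dots,m_n>0$. There is at most one equilibrium in $\Omega$, and the Hessian of $W$ is positive definite there. This equilibrium exists if $f$ takes a negative value on $]0,+\infty[$ and $f(x)/x\to+\infty$ as $x\to 0^+$.

\sect{4. The formulas}

In 4.1, 4.2 and 4.3 we assume $n=3$ and $b>1$.

\num{4.1}{The center of mass.} System $(2.1)$ is the single equation $P=0$, where
$$P=\gamma_1(x_3-x_2)+\gamma_2(x_1-x_3)+\gamma_3(x_2-x_1).$$
Put $S=\sum m_ix_i$, $\rho_1=\rho(x_3-x_2)$, $\rho_2=\rho(x_1-x_3)$, $\rho_3=\rho(x_2-x_1)$. Collecting the terms in each $\rho_i$, we find $P=\sum(S-Mx_i)\rho_i$. Since $(u+v)^b>u^b+v^b$ for positive $u$ and $v$, the quantity $D=-\sum\rho_i$ does not vanish. Thus
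$$P=D\,(MY-S),\qquad Y=\frac{x_1\rho_1+x_2\rho_2+x_3\rho_3}{\rho_1+\rho_2+\rho_3}.\eqno(4.1)$$
The point $Y$ depends neither on the masses nor on the numbering of the particles. It follows the configuration under any map $x\mapsto\alpha x+\beta$.

We normalize by $(x_1,x_2,x_3)=(-1,t,1)$. The three orderings are the three intervals of $\R\setminus\{-1,1\}$, and $\E$ is the number of solutions in this set of
$$MY(t)=m_2t+m_3-m_1,\qquad
Y(t)=\frac{2^bt-\rho(1+t)+\rho(1-t)}{2^b-\rho(1+t)-\rho(1-t)}.\eqno(4.2)$$
The denominator is $D$, which is positive on $]-1,1[$.

\num{4.2}{The function $Y$.} It is odd, analytic on $\R\setminus\{-1,1\}$, and
$$\kappa:=Y'(0)=\frac{2^b-2b}{2^b-2}.$$
The function $q(u)=\bigl(2^b-(2-u)^b\bigr)/u$ is analytic at $u=0$, with $q(0)=b\,2^{b-1}$. For small $u$ of either sign,
$$Y(1-u)=\frac{q(u)-2^b+|u|^{b-1}}{q(u)-|u|^{b-1}}.$$
So $Y$ extends continuously to $\R$, with $Y(1)=1-2/b$. If $b>2$ the extension is of class $C^1$.

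For $t>1$ put $\tau=(3-t)/(1+t)$, which lies in $]-1,1[$. The map $x\mapsto\frac{t-1}{2}+\frac{t+1}{2}x$ sends $(-1,\tau,1)$ to $(-1,1,t)$. Therefore
$$Y(t)=\frac{t-1}{2}+\frac{t+1}{2}\,Y(\tau),\eqno(4.3)$$
and by differentiation
$$Y'(t)=\frac{1+Y(\tau)-(1+\tau)Y'(\tau)}{2},\qquad Y''(t)=\frac{8\,Y''(\tau)}{(1+t)^3}.\eqno(4.4)$$
In particular $Y'(3)=(1-\kappa)/2$. When $t\to+\infty$ we have $\tau\to-1$ and $Y(t)/t\to 1/b$. If $b>2$ we also have $Y'(t)\to 1/b$.

\num{4.3}{The expression of Albouy and Fu.} For $-1<t<1$ let $s=(1-t)/(1+t)$. By homogeneity $P(-1,t,1)=(1+t)^{b+1}g(s)$, where $g(s)=P(0,1,1+s)$, that is
$$g(s)=(m_2+m_3+m_3s)s^b+(m_1-m_3s)(1+s)^b-m_1-(m_1+m_2)s.$$
Note that $g(0)=0$. With $y=s/(1+s)$ and $c=2/(b-1)>0$, Formulas $(4.4)$ and $(4.5)$ of [AlF] read $g''(s)=b(b-1)(1+s)^{b-1}h(y)$, where
$$h(y)=(m_1-cm_3)-(m_1+m_3)y+(m_2+m_3)y^{b-2}-(m_2-cm_3)y^{b-1}.\eqno(4.5)$$
The sum of the four coefficients is zero, so $h$ vanishes at $y=1$.

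\num{4.4}{The Hessian.} We return to $n$ positive masses and a law $f$. For $x\in\Omega$ put
$$u_i=x_{i+1}-x_i,\qquad d_i=-\sum_{k\neq i}m_kf'(x_i-x_k).$$
Let $v$ be a vector tangent to $\Omega$ and $z_i=m_iv_i$, so that $\sum z_i=0$. The Hessian of $W$ is $-\sum_{i<j}m_im_jf'(x_j-x_i)(v_j-v_i)^2$. As $f'$ is even, this is
$$d^2W(v,v)=\sum_i\frac{d_i}{m_i}z_i^2+\sum_{i\neq j}f'(x_j-x_i)z_iz_j,\eqno(4.6)$$
the last sum being over ordered pairs. We will compare it with
$$Q_f(z)=\sum_i\theta_iz_i^2+\sum_{i\neq j}f'(x_j-x_i)z_iz_j,\eqno(4.7)$$
where $\theta_1=f(u_1)/u_1$, $\theta_n=f(u_{n-1})/u_{n-1}$ and, for $1<i<n$,
$$\theta_i=\frac{1}{u_{i-1}+u_i}\Bigl(u_{i-1}\frac{f(u_i)}{u_i}+u_i\frac{f(u_{i-1})}{u_{i-1}}\Bigr).$$
The form $Q_f$ does not involve the masses, and it is linear in $f$.

\sect{5. The proofs}

We use Laguerre's rule [Lag] in the following form. If $\beta_1<\dots<\beta_k$ are real and the $\alpha_i$ are not all zero, the number of positive zeros of $\sum\alpha_iy^{\beta_i}$, counted with multiplicity, is at most the number of sign changes in $\alpha_1,\dots,\alpha_k$.

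In the next two lemmas $b>1$, $b\neq 2$, $b\neq 3$, and $\varepsilon$ is the sign of $(b-2)(b-3)$. The count of zeros in the first lemma is taken from [AlF], as is the device of exchanging the exterior particles. The new point is the sign of $M$.

\num{5.1}{Lemma.} If the masses are not all zero, $g$ has at most three zeros in $]0,+\infty[$, counted with multiplicity. If it has three, then $M\neq 0$ and $Mg(s)$ has the sign $\varepsilon$ for large $s$.

\pf{Proof.} All the zeros are counted with multiplicity. The four exponents in $(4.5)$ are distinct. As $c\neq-1$, the four coefficients vanish together only if the masses do. So $h$ has at most three positive zeros, one of which is $y=1$. Thus $g''$ has at most two zeros in $]0,+\infty[$. By Rolle's theorem $g'$ has at most three, and so has $g$, since $g(0)=0$.

Suppose that $g$ has three zeros. Then all these bounds are attained, and the coefficients of $h$, ordered by increasing exponents, are non-zero and alternate in sign. Let $\eta$ be the sign of the first one. It is the sign of $g''$ near $0$.

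Let $s_1$ be the smallest positive zero of $g'$. The two zeros of $g''$ are those given by Rolle's theorem, so they are in $[s_1,+\infty[$. Hence $g'$ is strictly monotone on $]0,s_1]$, and has the sign $-\eta$ on $]0,s_1[$. As $g(0)=0$, $g$ has the sign $-\eta$ near $0$. After its three zeros it has the sign $\eta$.

It remains to see that $M$ has the sign $\varepsilon\eta$. The alternation gives the following signs.
$$\begin{array}{c|c|ccc}
&\hbox{exponents}&m_1-cm_3&m_1+m_3&m_2+m_3\\ \hline
1<b<2&b-2,\ 0,\ b-1,\ 1&-\eta&\eta&\eta\\
2<b<3&0,\ b-2,\ 1,\ b-1&\eta&-\eta&-\eta\\
3<b&0,\ 1,\ b-2,\ b-1&\eta&\eta&\eta
\end{array}$$
In each row $m_1+m_3$ and $m_2+m_3$ have the sign $\varepsilon\eta$. We claim that $m_1$ has the sign of $m_1+m_3$. In the last row this follows from
$$(1+c)m_1=(m_1-cm_3)+c(m_1+m_3).$$
In the first two rows, $(1+c)m_3=(m_1+m_3)-(m_1-cm_3)$ shows that $m_3$ has the sign of $m_1+m_3$. Exchanging $m_1$ and $m_3$ amounts to changing $t$ into $-t$ in $(4.2)$, which preserves the hypothesis of three zeros. So $m_1$ has this sign too. Finally $M=m_1+(m_2+m_3)$ has the sign $\varepsilon\eta$. QED

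\num{5.2}{Lemma.} We have $\varepsilon Y''<0$ on $]0,1[$ and on $]1,3[$, and $\varepsilon Y''>0$ on $]3,+\infty[$.

\pf{Proof.} Let $t_0\in\,]-1,1[$ be a zero of $Y''$. There are real masses with $M=1$ such that $S(t)=m_2t+m_3-m_1$ is the tangent to $Y$ at $t_0$. Then $Y-S$ vanishes at $t_0$ to order at least three. On $]-1,1[$ this function is $g(s)$ times a positive analytic factor, and large $s$ corresponds to $t$ near $-1$. By Lemma 5.1 the order is exactly three, there is no other zero, and $Y-S$ has the sign $\varepsilon$ on $]-1,t_0[$. Consequently $\varepsilon Y'''(t_0)<0$.

A function whose derivative is negative at each of its zeros has at most one zero on an interval. This applies to $\varepsilon Y''$, which is odd. Its only zero in $]-1,1[$ is thus $0$, and it is positive on $]-1,0[$ and negative on $]0,1[$. We conclude by $(4.4)$, since $\tau>0$ for $1<t<3$ and $\tau<0$ for $t>3$. QED

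\medskip
\pf{Proof of Theorem 3.1.} By Theorem 2.2 we may assume $b>1$. If $M=0$, the right hand side of $(4.2)$ is an affine function which is not identically zero, and $\E\leq 1$. Otherwise we divide the masses by $M$, and count the zeros of
$$G(t)=Y(t)-m_2t-m_3+m_1,\qquad m_1+m_2+m_3=1.$$
The number $\E$ does not depend on the numbering of the particles. So we are free to assume $m_2\geq 1/3$, or else to assume $m_2\leq 1/3$.

{\sl Case $b>3$.} We take $m_2\geq 1/3$. The function $Y'$ is even and continuous on $\R$. By Lemma 5.2 it decreases strictly on $[0,3]$, and then increases to its limit $1/b<1/3$. Hence $G'=Y'-m_2$ is negative for $|t|\geq 3$, and has at most two zeros in $[-3,3]$. By Rolle's theorem $G$ has at most three real zeros.

{\sl Case $2<b<3$.} We take $m_2\leq 1/3$. Now $Y'$ increases strictly on $[0,3]$, and then decreases to $1/b>1/3$. Hence $G'$ is positive for $|t|\geq 3$, and has at most two zeros in $[-3,3]$. Again $\E\leq 3$.

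{\sl Case $b=2$.} By $(4.2)$ and $(4.3)$, $Y=0$ on $[-1,1]$ and $Y=(t-1)/2$ for $t>1$. So $G$ is affine on each of the three intervals. Outside $(2.2)$ it has at most one zero in each.

In these three cases the bound is attained by equal masses, for which the three symmetric configurations are central.

{\sl Case $b=3$.} Here $Y=t/3$. Thus $\E\leq 1$ unless the masses are equal. The masses $(1,2,1)$ give $\E=1$.

{\sl Case $1<b<2$.} We take $m_2\leq 1/3$. The strictly convex function $b\mapsto 2^b-2b$ vanishes at $1$ and $2$, so $\kappa<0$. By Lemma 5.2, the minimum of $Y'$ on $]1,+\infty[$ is $Y'(3)=(1-\kappa)/2>1/2$. Therefore $G'>0$ for $|t|>1$, and $G$ has at most one zero in each unbounded interval. By Lemma 5.1 it has at most three in $]-1,1[$. This gives $\E\leq 5$.

To reach this bound, observe that $Y(1)<\kappa$, as $Y$ is strictly concave on $[0,1]$. Choose $Y(1)<m_2<\kappa$ and $m_1=m_3=(1-m_2)/2$. Then $G$ is odd, $G'(0)>0$, $G(1)<0$, and $G(t)/t\to 1/b-m_2>0$ at infinity. So $G$ vanishes at $0$, at a point of $]0,1[$, at a point of $]1,+\infty[$, and at the two opposite points. QED

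\medskip
We come to $n$ positive masses, with the notation of 4.4. An admissible law is concave on $]0,+\infty[$, and its derivative is convex there. The next lemma uses only these two properties and $f(0^+)\geq 0$.

\num{5.3}{Lemma.} At an equilibrium $x\in\Omega$ of an admissible law, $d_i\geq m_i\theta_i$ for all $i$.

\pf{Proof.} Fix $i$ and consider the function of one variable
$$\Phi(\xi)=-\sum_{k\neq i}m_kf(\xi-x_k),\qquad x_{i-1}<\xi<x_{i+1},$$
where $x_0=-\infty$ and $x_{n+1}=+\infty$. We have $\Phi(x_i)=0$ and $\Phi'(x_i)=d_i$. If $i<n$, Equation $(2.3)$ for the particle $i+1$ gives
$$\Phi(x_{i+1}^-)=m_if(u_i)+m_{i+1}f(0^+)\geq m_if(u_i).$$
If $i>1$, the equation for the particle $i-1$ gives
$$-\Phi(x_{i-1}^+)=m_if(u_{i-1})+m_{i-1}f(0^+)\geq m_if(u_{i-1}).$$
The function $\Phi'(\xi)=-\sum_{k\neq i}m_kf'(|\xi-x_k|)$ is concave on our interval. So $\Phi'(\xi)\leq d_i+\sigma(\xi-x_i)$, where $\sigma=\Phi''(x_i)$. We average this inequality over $]x_i,x_{i+1}[$ and over $]x_{i-1},x_i[$, and obtain respectively
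$$m_i\frac{f(u_i)}{u_i}\leq d_i+\frac{\sigma u_i}{2},\qquad
m_i\frac{f(u_{i-1})}{u_{i-1}}\leq d_i-\frac{\sigma u_{i-1}}{2}.$$
If $1<i<n$, we multiply the first inequality by $u_{i-1}$, the second by $u_i$, and add. This eliminates $\sigma$ and gives the claim. If $i=1$, then $\sigma=\sum_{k>1}m_kf''(x_k-x_1)\leq 0$ and the first inequality suffices. If $i=n$, then $\sigma\geq 0$ and the second one suffices. QED

\num{5.4}{Lemma.} Let $f(x)=1-e^{-\omega x}$ for $x>0$, with $\omega>0$. For any $x_1<\dots<x_n$, the form $Q_f$ is positive definite on $\R^n$.

\pf{Proof.} The form is $\omega$ times the form associated to the law $1-e^{-x}$ and the points $\omega x_i$. So we assume $\omega=1$. Let $K$ be the matrix with entries $e^{-|x_i-x_j|}$. Then
$$Q_f(z)=z^TKz-\sum_i(1-\theta_i)z_i^2.$$

We first bound $K$ from below by a diagonal matrix. Let $w(\xi)=\sum_jz_je^{-|\xi-x_j|}$ and $w_i=w(x_i)=(Kz)_i$. Away from the $x_j$ we have $w''=w$, and $w'$ jumps by $-2z_j$ at $x_j$. Integrating by parts,
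$$z^TKz=\sum_iz_iw_i=\frac12\int_\R(w^2+w'^2).$$
In particular $K$ is positive definite. The integrals of $w^2+w'^2$ over the two unbounded intervals are $w_1^2$ and $w_n^2$. Solving $w''=w$ on $[x_k,x_{k+1}]$, we find that the integral over this interval is
$$\frac{(w_k^2+w_{k+1}^2)\cosh u_k-2w_kw_{k+1}}{\sinh u_k}\leq(w_k^2+w_{k+1}^2)\coth\frac{u_k}{2}.$$
Put $c_k=\coth(u_k/2)$ for $1\leq k<n$, $c_0=c_n=1$, and $C_i=(c_{i-1}+c_i)/2$. We have proved $z^TKz\leq\sum C_iw_i^2$. In the variables $w_i$ the left hand side has the matrix $K^{-1}$, so $K^{-1}\leq{\rm diag}(C_i)$. Inversion reverses the order of positive definite matrices. Hence
$$z^TKz\geq\sum_i\frac{z_i^2}{C_i}.$$

It remains to check that $(1-\theta_i)C_i<1$. Put
$$p(u)=\frac1u\Bigl(1-\frac{1-e^{-u}}{u}\Bigr)=\int_0^1(1-r)e^{-ru}\,dr,\qquad p_k=p(u_k).$$
The inequality $\sinh u>u$ may be written $(1-e^{-u})/u>1-\tanh(u/2)$. It gives
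$$p_kc_k<1/u_k.\eqno(5.1)$$
For $i=1$ we get $(1-\theta_1)C_1\leq u_1p_1c_1<1$, since $c_1>1$. The case $i=n$ is the same. For $1<i<n$,
$$1-\theta_i=\frac{p_{i-1}+p_i}{1/u_{i-1}+1/u_i}.$$
Both $p(u)$ and $\coth(u/2)$ are decreasing, so $(p_{i-1}-p_i)(c_{i-1}-c_i)\geq 0$. Together with $(5.1)$, this gives
$$(p_{i-1}+p_i)\,C_i\leq p_{i-1}c_{i-1}+p_ic_i<\frac1{u_{i-1}}+\frac1{u_i},$$
which is the required inequality. QED

\num{5.5}{Lemma.} Let $f$ be admissible and $x_1<\dots<x_n$. If $z\neq 0$ and $\sum z_i=0$, then $Q_f(z)>0$.

\pf{Proof.} We start with three special laws, each given by its expression for $x>0$. For $f=x$ we have $Q_f(z)=(\sum z_i)^2=0$. For $f=1$ the form is diagonal with positive coefficients. For $f=-x^2/2$ we have
$$\theta_1=-\frac{u_1}{2},\qquad\theta_i=-\frac{u_{i-1}u_i}{u_{i-1}+u_i},\qquad\theta_n=-\frac{u_{n-1}}{2}.$$
With $Z_k=z_1+\dots+z_k$, the second sum in $(4.7)$ is $2\sum_{k<n}u_kZ_k^2$. Substituting $z_i=Z_i-Z_{i-1}$ in the first sum, we get
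$$Q_f(z)=\frac{u_1Z_1^2+u_{n-1}Z_{n-1}^2}{2}+\sum_{i=2}^{n-1}\frac{(u_{i-1}Z_{i-1}+u_iZ_i)^2}{u_{i-1}+u_i}.$$
This vanishes only if $Z_1,Z_2,\dots$ vanish one after the other. So it is positive.

Now let $f$ be admissible. By Bernstein's theorem ([Wid], Chapter IV), a completely monotone function is the Laplace transform of a non-negative measure on $[0,+\infty[$. We write $-f''(x)=\int e^{-\omega x}d\nu(\omega)$ and put
$$\varphi_0(x)=x-\frac{x^2}{2},\qquad
\varphi_\omega(x)=\frac{1-e^{-\omega x}}{\omega^2}-\frac{e^{-\omega}}{\omega}\,x\quad(\omega>0).$$
By Lemma 5.4 and the special cases above, $Q_{\varphi_\omega}(z)>0$ for all $\omega\geq 0$. Moreover $\varphi_\omega(0)=0$ and $\varphi'_\omega(x)=\int_x^1e^{-\omega r}dr$. Two integrations give
$$f'(x)=f'(1)+\int\varphi'_\omega(x)\,d\nu(\omega),\qquad
f(x)=f(0^+)+f'(1)x+\int\varphi_\omega(x)\,d\nu(\omega).$$
Fubini's theorem applies because $\varphi'_\omega(x)$ has the sign of $1-x$ for every $\omega$, and because the monotone function $f'$ is integrable at $0$. By linearity,
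$$Q_f(z)=f(0^+)\,Q_1(z)+\int Q_{\varphi_\omega}(z)\,d\nu(\omega).$$
As $f$ is not of the form $\alpha x$, either $f(0^+)>0$ or $\nu\neq 0$. QED

\medskip
\pf{Proof of Theorem 3.6.} By $(4.6)$ and Lemmas 5.3 and 5.5, the Hessian of $W$ is positive definite at every equilibrium in $\Omega$.

Assume first that $f(r_0)<0$ for some $r_0>0$, and that $f(x)/x\to+\infty$ at $0$. Consider on $\Omega$ the differential system
$$\dot x_i=\sum_{k\neq i}m_kf(x_i-x_k).$$
It is the descending gradient flow of $W$ for the metric $\sum m_i\,dx_i^2$. We show that each forward orbit stays in a compact subset of $\Omega$.

Since $f$ is concave and $f(0^+)\geq 0$, the quotient $f(x)/x$ is non-increasing, and $f(x)\leq xf(r_0)/r_0$ for $x\geq r_0$. So $-\int_1^xf$ is bounded below on $]0,+\infty[$ and tends to $+\infty$ with $x$. As $W$ does not increase along the orbit, the mutual distances remain less than some $R$. Put $L=|f'(R)|$. By concavity, $f(r+u)-f(r)\geq-Lu$ whenever $0<r<r+u\leq R$. A particle $j\neq k,k+1$ contributes to $\dot u_k$ a term of the form $m_j\bigl(f(r+u_k)-f(r)\bigr)$. Therefore
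$$\dot u_k\geq(m_k+m_{k+1})f(u_k)-MLu_k.$$
The right hand side is positive for small $u_k$. So the $u_k$ stay away from $0$, and the orbit stays in a compact set.

Each forward orbit thus accumulates at a critical point of $W$. This point is a non-degenerate minimum, so it is asymptotically stable and the orbit converges to it. The basins of attraction of the equilibria are open, disjoint, and cover the connected set $\Omega$. There is exactly one of them.

Now let $f$ be any admissible law, and suppose it has two equilibria in $\Omega$. Equation $(2.3)$ for $i=n$ shows that $f(r)\leq 0$ for some $r>0$. The law is either strictly concave, or affine with $f(0^+)>0$. In both cases $f(x)/x$ decreases strictly, so $f$ is negative beyond $r$. For small $\delta>0$, the law equal to $f+\delta$ on $]0,+\infty[$ is admissible and satisfies the two assumptions of the first part. It has a single equilibrium in $\Omega$. But the two equilibria of $f$ are non-degenerate, so both persist for small $\delta$ by the implicit function theorem. This is a contradiction. QED

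\medskip
\pf{Proof of Theorem 3.2.} Let $0\leq b\leq 2$, $b\neq 1$. The function $-f_b''(x)=bx^{b-2}$ is completely monotone. We have $f_b(0^+)=0$ if $b>0$, and $f_0(0^+)=1$. So $f_b$ is admissible. It is negative for $x>1$, and if $b<1$ then $f_b(x)/x\to+\infty$ at $0$. The case $b<0$ being known, (i) and (ii) follow from 2.3 and Theorem 3.6.

For (iii), suppose that $x_1<\dots<x_n$ is central. As $b>1$, $\rho$ is of class $C^1$ on $\R$, with $\rho(0)=0$. By $(2.1)$ there is a constant $\mu$ such that
$$F(\xi)=\sum_{k=1}^nm_k\rho(\xi-x_k)-\lambda\xi-\mu\eqno(5.2)$$
vanishes at $x_1,\dots,x_n$. The derivative $F'(\xi)=b\sum m_k|\xi-x_k|^{b-1}-\lambda$ has a zero in each of $]x_1,x_2[$, $]x_2,x_3[$, $]x_3,x_4[$. It is convex since $b\geq 2$, so it vanishes identically between the first and the third of these zeros. A sum of convex functions is affine only if each term is affine. But $|\xi-x_2|^{b-1}$ is not affine near $x_2$. QED

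\medskip
\pf{Proof of Corollary 3.3.} The case $n=2$ is trivial. Theorem 3.2 covers all the other cases except $n=3$, $b>2$, where Theorem 3.1 applies. QED

\medskip
\pf{Proof of Proposition 3.4.} Otherwise there is a sequence of central configurations $0=x_1<\dots<x_n=1$ along which $m_2,\dots,m_n$ tend to $0$. The sum in $(5.2)$ tends to $\xi^b$ in $C^1([0,1])$. From $F(0)=F(1)=0$ we get $\mu\to 0$ and $\lambda\to 1$. So $F$ tends to $\xi^b-\xi$ in $C^1([0,1])$. This limit has two zeros in $[0,1]$, both simple. Hence $F$ eventually has at most two zeros in $[0,1]$, whereas it has at least $n\geq 3$. QED

\sect{6. Convex and non-convex laws}

\num{6.1}{Earlier extensions of Moulton's theorem.} The theorem has been proved for other homogeneous potentials (see [Fer], and [Ham] for $b\leq-1$) and for quasi-homogeneous potentials [DPS]. The function $W$ also appears in models of aggregation, as an attractive-repulsive energy. There Carrillo, Chipot and Huang [CCH] obtained the uniqueness of discrete minimizers on the line in the convex range, which for the laws $(2.4)$ is $b\leq 0$. Beyond this range, the works we know minimize over all probability measures, so that the masses are not prescribed (see [Fra], [CFP]). The bounds of [CFP] on the number of atoms of a minimizer are close in spirit to 3.2 (iii).

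\num{6.2}{Other admissible laws.} Replace $\rho$ by a finite sum $\sum a_jx^{b_j}$, with $a_j>0$ and $0\leq b_j<1$. Theorem 3.6, applied to $\sum a_jx^{b_j}-\lambda x/M$, gives exactly one central configuration in $\Omega$ for each $\lambda>0$.

The theorem also gives a unique equilibrium for the law $-x\log x$, which extends the family $(2.4)$ smoothly to $b=1$. This equilibrium is non-degenerate, so it persists. For given positive masses, the bound $n!/2$ is therefore still attained for all $b>1$ close enough to $1$.

\sect{7. Open questions}

\num{7.1}{Real masses.} Our results for $n\geq 4$ require positive masses. The maximal number of collinear central configurations of four real masses, also asked for in [AlF], is not determined here. Can it be finite and greater than $12$ for some $b<0$?

\num{7.2}{The missing orderings.} For $n\geq 4$ positive masses, the number of collinear central configurations goes from $n!/2$ to $0$ as $b$ goes from $1$ to $2$. Does each ordering disappear at a single value of $b$, never to reappear?

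\sect{References}

\rf{AlF} A. Albouy, Y. Fu, {\sl Euler configurations and quasi-polynomial systems}, Regular and Chaotic Dynamics 12 (2007) pp.\ 39--55; arXiv:math-ph/0603075

\rf{AlM} A. Albouy, R. Moeckel, {\sl The inverse problem for collinear central configurations}, Celestial Mech.\ Dynam.\ Astronom.\ 77 (2000) pp.\ 77--91

\rf{CCH} J.A. Carrillo, M. Chipot, Y. Huang, {\sl On global minimizers of repulsive-attractive power-law interaction energies}, arXiv:1403.7420

\rf{CFP} J.A. Carrillo, A. Figalli, F.S. Patacchini, {\sl Geometry of minimizers for the interaction energy with mildly repulsive potentials}, arXiv:1607.08660

\rf{DPS} F. Diacu, E. P\'erez-Chavela, M. Santoprete, {\sl Central configurations and total collisions for quasihomogeneous $n$-body problems}, arXiv:0909.4989

\rf{Eul} L. Euler, {\sl De motu rectilineo trium corporum se mutuo attrahentium}, Novi Comm.\ Acad.\ Sci.\ Petrop.\ 11 (1765) pp.\ 144--151

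\rf{Fer} D.L. Ferrario, {\sl Central configurations, symmetries and fixed points}, arXiv:math/0204198

\rf{Fra} R.L. Frank, {\sl Minimizers for a one-dimensional interaction energy}, Nonlinear Analysis 216 (2022) 112691

\rf{Ham} M. Hampton, {\sl Planar $N$-body central configurations with a homogeneous potential}, arXiv:1810.13011

\rf{Lag} E. Laguerre, {\sl Sur la th\'eorie des \'equations num\'eriques}, J.\ Math.\ Pures Appl.\ (3) 9 (1883) pp.\ 99--146

\rf{Moe} R. Moeckel, {\sl Lectures on central configurations}, Centre de Recerca Matem\`atica, Barcelona (2014)

\rf{Mou} F.R. Moulton, {\sl The straight line solutions of the problem of $N$ bodies}, Ann.\ of Math.\ (2) 12 (1910) pp.\ 1--17

\rf{Sma} S. Smale, {\sl Topology and mechanics II}, Invent.\ Math.\ 11 (1970) pp.\ 45--64

\rf{Wid} D.V. Widder, {\sl The Laplace Transform}, Princeton University Press (1941)

\end{document}
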